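# Finitely presented universal hereditarily just infinite profinite groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal X$ be a non-empty class of finite simple groups and put $\pi=\{p: C_p\in\mathcal X\}$. An *$\mathcal X$-group* is a finite group whose composition factors lie in $\mathcal X$. Call a pro-$\mathcal X$ group *universal* if each of its open subgroups contains a closed copy of every countably based pro-$\mathcal X$ group. A *pro-$\mathcal X$ presentation* defines the largest pro-$\mathcal X$ quotient of the profinite group with that presentation. An infinite profinite group is *hereditarily just infinite* (h.j.i.) if every non-trivial closed normal subgroup of every open subgroup is open.

### Previous results

* For the class of all finite simple groups there are 2-generated universal h.j.i. groups. This is due to Wilson [W] with Quick [Q], and to Lucchini [Luc] with Reid [R1].
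* Klopsch and Vannacci [KV] construct a universal iterated wreath product for every $\mathcal X$. If $\pi=\emptyset$, it is 2-generated and h.j.i. by [Q, R2]. Their abstract asserts finite generation and the h.j.i. property for all $\mathcal X$. However, if $p\in\pi$ their group maps onto $C_p^{\mathbb N}$ and has neither property.
* Vannacci [V] showed that an iterated wreath product of non-abelian simple groups is not finitely presented if the product of their Schur multipliers is not finitely generated.
* Wilson [W, Construction B] built prosoluble h.j.i. groups that are not virtually pro-$p$; see also [GS]. I know of no finite presentability result for such groups.
* For $\mathcal X=\{C_p\}$ with $p$ odd, the Nottingham group is 2-generated, universal [C], h.j.i. [K] and finitely presented [E].

### New results

We treat every class other than $\{C_p\}$, and we strengthen finite generation to finite presentation.

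**Theorem A.** *Suppose $\mathcal X$ is not of the form $\{C_p\}$. Then there is a 2-generated universal h.j.i. pro-$\mathcal X$ group $W$ with the following properties.*

1. *If $\mathcal X$ contains a non-abelian group, then $W$ has a pro-$\mathcal X$ presentation with two generators and two relations. If moreover $\pi$ is non-empty and contains all primes dividing the orders of the Schur multipliers of members of $\mathcal X$, then $W$ has a profinite presentation with two generators and two relations.*
2. *If $\mathcal X$ consists of cyclic groups, then $W$ has a finite profinite presentation on two generators. The number of relations is bounded in terms of the two smallest primes in $\pi$. If $\pi$ contains all but finitely many primes, two relations suffice.*

Two generators and two relations is optimal whenever $\pi\ne\emptyset$. Indeed, $W$ is just infinite and not procyclic, while a group with fewer relations than generators maps onto $\mathbb Z_p$ for $p\in\pi$.

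**Corollary B.** *Let $\mathcal C$ be a class of finite groups closed under subgroups, quotients and extensions, and containing a group that is not a 2-group. Then some 2-generated h.j.i. pro-$\mathcal C$ group with a finite profinite presentation contains every countably based pro-$\mathcal C$ group. Two relations suffice if $\mathcal C$ contains an insoluble group, or if $\mathcal C$ is the class of all soluble groups.*

In particular, **every countably based profinite group embeds in a single two-generator, two-relator h.j.i. profinite group, and the same holds within the class of prosoluble groups.**

Some hypothesis is needed to obtain a profinite presentation in part 1.

**Proposition C.** *No infinite pro-$\{A_5\}$ group has a finite profinite presentation.*

The class $\{C_2\}$ is not settled here. Finite presentability of the Nottingham group for $p=2$ is Problem 14.55(b) of the Kourovka Notebook.

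## 2. General lemmas

Modules are continuous and finite-dimensional over $\overline{\mathbb F}_p$ for some prime $p$. Scalars of $\mathbb F_p$-modules are extended tacitly. Put $h^i(G,M)=\dim H^i(G,M)$ and
$$e(G,M)=h^2(G,M)-h^1(G,M)+h^0(G,M).$$

We use Clifford theory, the Künneth formula and the Lyndon–Hochschild–Serre (LHS) spectral sequence freely. In characteristic $p$, a normal $p$-subgroup acts trivially on simple modules, and $H^*(G,M)=0$ if $M^Q=0$ for some normal $p'$-subgroup $Q$. The cohomology of an inverse limit of finite groups is the direct limit of their cohomology.

The first lemma is a form of Lubotzky's formula [Lub]; see also [GKKL, (1.1)].

**Lemma 1.** *Let $W$ be a 2-generated profinite group and let $k\ge2$. If $e(W,M)\le(k-1)\dim M$ for all simple modules $M$, then $W$ has a profinite presentation with $2$ generators and $k$ relations. If $W$ is pro-$\mathcal X$ and the inequality holds in all characteristics $p\in\pi$, then $W$ has such a pro-$\mathcal X$ presentation.*

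*Proof.* Let $\sigma$ be the set of all primes in the first case, and $\sigma=\pi$ in the second. Write $W=F/N$ with $F$ free profinite of rank 2. Let $\mathcal M$ be the set of $N_1$ such that $N/N_1$ is a chief factor of $F$ which is non-abelian or a $p$-group with $p\in\sigma$.

It suffices to find $r_1,\dots,r_k\in N$ that do not all lie in any one member of $\mathcal M$. For they present a group $F/N_0$ with $N_0\le N$, and if $N_0\neq N$ then $N_0$ lies in a member of $\mathcal M$. Members of $\mathcal M$ are open in $N$. By compactness we may therefore consider finitely many of them, with intersection $N_2$.

We have $N/N_2=T_1\times\dots\times T_a\times A_1^{n_1}\times\dots\times A_b^{n_b}$. Here the $T_i$ are non-abelian chief factors of $F$, and the $A_j$ are pairwise non-isomorphic simple $W$-modules over prime fields. The five-term sequence gives
$$n_j\dim\operatorname{End}_W(A_j)\le\dim\operatorname{Hom}_F(N,A_j)=\dim A_j+e(W,A_j)\le k\dim A_j,$$
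because $A_j$ remains semisimple over $\overline{\mathbb F}_p$. So $A_j^{n_j}$ is a $k$-generated module.

Choose a $k$-tuple that is non-trivial in each $T_i$ and generates each module $A_j^{n_j}$. An $F$-epimorphism from $N/N_2$ onto a chief factor kills all but one of the displayed factors, so this tuple works. ∎

The next lemma goes back to Gaschütz.

**Lemma 2.** *Let $B$ be a normal $p$-subgroup of a finite group $G$, with $G/B$ 2-generated. If $h^1(G,M)\le\dim M+h^0(G,M)$ for all simple $M$ of characteristic $p$, then $G$ is 2-generated.*

The inequality says that $\dim Z^1(G,M)\le2\dim M$, so it holds for every 2-generated group.

*Proof.* The hypothesis passes to quotients, so by induction we may assume that $B$ is minimal normal. Suppose that none of the $|B|^2$ lifts of a generating pair of $G/B$ generates $G$. Then they generate distinct complements to $B$, so $|Z^1(G/B,B)|\ge|B|^2$. A splitting also gives a cocycle $G\to B$ that is non-zero on $B$. Hence $|Z^1(G,B)|>|B|^2$, a contradiction. ∎

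**Lemma 3.** *Let $W=\varprojlim G_n$, where the $G_{n+1}=B_{n+1}\rtimes G_n$ are $\mathcal X$-groups and $B_{n+1}\ne1$.*

(a) *Suppose that, for all large $n$, every subgroup of $G_{n+1}$ that is normalised by $B_{n+1}B_n$ and has non-trivial image in $G_{n-1}$ contains $B_{n+1}$. Then $W$ is h.j.i.*

(b) *Suppose that, for every $j$ and every $\mathcal X$-group $A$, there are $n>j$ and a copy of $A$ in $\ker(G_n\to G_j)$ that centralises $G_j$. Then $W$ is universal.*

*Proof.* (a) Let $K\ne1$ be closed and normal in an open subgroup, and let $K_n$ be its image in $G_n$. For all large $n$ the hypothesis applies to $K_{n+1}$, which is therefore the full preimage of $K_n$. So $K$ is open.

(b) List the $\mathcal X$-groups as $A_1,A_2,\dots$, each isomorphism type infinitely often. Choose $n_1<n_2<\cdots$ and copies $A_i\le\ker(G_{n_{i+1}}\to G_{n_i})$ centralising $G_{n_i}$. The subgroups $A_1\times\dots\times A_i$ are compatible with the projections, so $\prod_iA_i\le W$.

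Every open subgroup of $W$ contains a tail of this product. A countably based pro-$\mathcal X$ group embeds in a countable product of $\mathcal X$-groups, and hence in every tail. ∎

## 3. Classes containing a non-abelian group

Wreath products are regular unless stated otherwise. Regular actions and diagonal subgroups are used as in [Luc, R1]. We need two published results.

* **Lucchini–Menegazzo** [LM]. A finite group with a unique minimal normal subgroup $N$ is 2-generated if its quotient by $N$ is. This uses the classification of finite simple groups.
* **Gaschütz** [G]. If a finite group $L$ is $n$-generated, then every generating $n$-tuple of a quotient of $L$ lifts to a generating $n$-tuple of $L$.

**Lemma 4.** *Let $L\ne1$ be finite and perfect, let $G$ be finite, and let $Y=L\wr G$, with base group $B$.*

(a) *A subgroup normalised by $B$ either lies in $B$ or contains $B$.*

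(b) *Suppose $H^2(L,\mathbb F_p)=0$, and let $M$ be a simple $Y$-module of characteristic $p$. If $B$ acts trivially, then inflation $H^i(G,M)\to H^i(Y,M)$ is bijective for $i\le2$. Otherwise $h^2(Y,M)\le 2|L|^2\dim M/|G|$.*

(c) *If $L$ has a unique maximal normal subgroup, $G$ is 2-generated and $|G|\ge|L|$, then $Y$ is 2-generated.*

*Proof.* (a) Suppose the subgroup contains an element $k\notin B$. If $f,f'$ lie in the same coordinate of $B$, the subgroup contains $[[k,f],f']=[f,f']$. Now use that $L$ is perfect.

(b) We have $H^1(B,\mathbb F_p)=H^2(B,\mathbb F_p)=0$, which gives the first claim.

For the second, let $V=\bigotimes_{u\in G}V_u$ be a simple $B$-constituent of $M$, with exactly $s\ge1$ non-trivial factors. Its inertia group $I$ preserves the set of these $s$ coordinates, so $|I:B|\le s$. We have $M=\operatorname{Ind}_I^YM_0$ with $M_0|_B$ a multiple of $V$, and $H^2(Y,M)=H^2(I,M_0)$.

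By Künneth, $H^j(B,V)=0$ for $j<s$. Hence $H^2(Y,M)=0$ if $s\ge3$. If $s\le2$, then $H^2(I,M_0)$ embeds in $H^2(B,M_0)$: for $s=1$ because $I=B$, and for $s=2$ by LHS. In these two cases $H^2(B,V)$ has the form $H^2(L,V_u)$ or $H^1(L,V_u)\otimes H^1(L,V_v)$, respectively. Counting cochains gives
$$h^2(Y,M)\le|L|^2\dim M_0\le2|L|^2\dim M/|G|.$$

(c) Let $T$ be the simple quotient of $L$. By [LM], $T\wr G$ is generated by two elements $(f_a,a)$ and $(f_b,b)$. In the Cayley multigraph of $(G;a,b)$, label the edge $u\to ua$ by $f_a(u)$ and the edge $u\to ub$ by $f_b(u)$. The coordinate at $1$ of a word in the two generators is the product of the labels along the corresponding walk from $1$.

After conjugating by an element of the base group, we may assume that the labels on a spanning tree are trivial. The other $|G|+1$ labels then generate $T$. Lift them to generators of $L$ by [G], and lift the tree labels to $1$. This defines two elements of $Y$, generating a subgroup $K$ that maps onto $G$. The group $K_0=K\cap B$ maps onto $T^G$. It also maps onto the coordinate $L$ at $1$, and hence onto each coordinate.

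Suppose that $K_0$ maps onto $L^J$ for some $J\subset G$, but not onto $L^J\times L$ for some further coordinate. By Goursat's lemma, there are epimorphisms from $L^J$ and from $L$ onto a simple group that agree on $K_0$. They factor through $T^J$ and $T$, contradicting surjectivity onto $T^G$. So $K_0=B$ and $K=Y$. ∎

Call $L$ *$\pi$-superperfect* if it is perfect and $H^2(L,\mathbb F_p)=0$ for all $p\in\pi$. For a perfect $\mathcal X$-group $P$, let $\widehat P$ be its universal central extension modulo the $\pi'$-part of the Schur multiplier. This is a $\pi$-superperfect $\mathcal X$-group. Fix a non-abelian $T\in\mathcal X$.

**Lemma 5.** *Every $\mathcal X$-group $A$ embeds in a $\pi$-superperfect $\mathcal X$-group $L(A)$ with a unique maximal normal subgroup.*

*Proof.* Put $D_1=\widehat T$ and $D_{i+1}=\widehat T\wr D_i$. By Lemma 4(a),(b), each $D_i$ is $\pi$-superperfect and has a unique maximal normal subgroup.

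Choose $i$ with $|D_i|>|A|$, and let $P$ be the normal closure of $D_i$ in $A\wr D_i$. It is a perfect $\mathcal X$-group. For $a\in A$ and $v\ne1$, it contains the base element with entries $a^{-1}$ at $1$ and $a$ at $v$, and trivial entries elsewhere. Multiplying these over a fixed set of $|A|$ values of $v$ shows that $P$ contains a diagonal copy of $A$.

Let $Z=\ker(\widehat P\to P)$. Choose $D=D_j$ with $|D|\ge|Z|$, and put $Y=\widehat P\wr D$. By Lemma 4, $Y$ is $\pi$-superperfect and has a unique maximal normal subgroup. Let
$$Z_0=[Z^D,D]=\Big\{f\in Z^D:\prod_uf(u)=1\Big\},\qquad L(A)=Y/Z_0.$$

As $D$ is perfect, the three subgroups lemma gives $[Z_0,D]=Z_0$. Thus $H^1(Z_0,\mathbb F_p)^Y=0$, so $H^2(L(A),\mathbb F_p)$ embeds in $H^2(Y,\mathbb F_p)$. Hence $L(A)$ is $\pi$-superperfect.

Finally, a diagonal copy of $\widehat P$ on exactly $|Z|$ coordinates meets $Z_0$ in its subgroup $Z$. So $P$ embeds in $L(A)$. ∎

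**Proof of Theorem A(1).** Choose a 2-generated $\mathcal X$-group $G_0$ with $|G_0|\ge2|\widehat T|^2$. If $\pi\ne\emptyset$, take it cyclic. Otherwise take an iterated wreath product of copies of $T$, using [LM].

List the $\mathcal X$-groups as $A_1,A_2,\dots$, each type infinitely often. Given $G_n$, let $A_i$ be the first group not yet used. If $2|L(A_i)|^2\le|G_n|$, use it by setting $L_n=L(A_i)$. Otherwise set $L_n=\widehat T$. Put $G_{n+1}=L_n\wr G_n$ and $W=\varprojlim G_n$. Every $A_i$ is eventually used.

The group $W$ is 2-generated by Lemma 4(c), and h.j.i. by Lemmas 4(a) and 3(a). The diagonal copy of $L_n$ centralises $G_n$, so $W$ is universal by Lemma 3(b).

Let $M$ be a simple $W$-module of characteristic $p\in\pi$, and let $n$ be minimal such that $M$ is a $G_n$-module. By Lemma 4(b), $e(W,M)=e(G_n,M)$.

* If $n\ge1$, then $h^0=0$, and $h^2\le\dim M$ by Lemma 4(b).
* If $n=0$, then $h^1=h^2$ because $G_0$ is cyclic.

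In both cases $e(W,M)\le\dim M$. Lemma 1 gives the pro-$\mathcal X$ presentation.

Under the additional hypothesis, $H^1(S,\mathbb F_p)=H^2(S,\mathbb F_p)=0$ for all $S\in\mathcal X$ and $p\notin\pi$. By LHS the same holds for each $L_n$. The argument above then works in every characteristic and gives the profinite presentation. ∎

## 4. Classes of cyclic groups

Now let $\mathcal X=\{C_p:p\in\pi\}$ with $|\pi|\ge2$. As in [W, GS], we build a tower of split extensions by groups of prime power order. We choose the layers so that they create no new relations on old modules and few relations on new ones.

Write $\lambda(G)$ for the number of prime factors of $|G|$, counted with multiplicity. A $p$-group $E$ is *special* if $Z(E)=E'=\Phi(E)$ is non-trivial and elementary abelian. Its exponent then divides $p^2$.

### 4.1. One layer

**Lemma 6.** *Let $Q$ be a finite $p'$-group. Let $U\ne0$ be an $\mathbb F_pQ$-module with $U^Q=0$ that carries a non-degenerate invariant alternating form. Then $Q$ acts on a special $p$-group $E(U)$ with Frattini quotient $U$ and centre $(\Lambda^2U)_Q$, in such a way that $H^2(E(U),\mathbb F_p)^Q=0$.*

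*Proof.* Let $Y=U\rtimes Q$. Its abelianisation is a $p'$-group, and the $p$-part of $H_2(Y,\mathbb Z)$ is $Z=(\Lambda^2U)_Q$. Let $\widetilde Y$ be a Schur cover of $Y$ modulo the $p'$-part of the multiplier. Then $\widetilde Y^{\rm ab}=Y^{\rm ab}$. Ganea's exact sequence
$$0=Z\otimes\widetilde Y^{\rm ab}\to H_2(\widetilde Y,\mathbb Z)\to H_2(Y,\mathbb Z)\to Z\to0$$
shows that $H_2(\widetilde Y,\mathbb Z)$ is a $p'$-group. Hence $H^2(\widetilde Y,\mathbb F_p)=0$.

Let $E$ be the preimage of $U$. By Schur–Zassenhaus, $\widetilde Y=E\rtimes Q$, so $H^2(E,\mathbb F_p)^Q=0$. As $\widetilde Y^{\rm ab}$ is a $p'$-group, $Q$ has no non-trivial fixed points on $E/E'$. So $Z=E'=\Phi(E)$.

The commutator map induces a surjection $(\Lambda^2U)_Q\to Z$, which is bijective by comparing orders. The given form therefore factors through the commutator map. Its non-degeneracy gives $Z(E)=Z$. ∎

Suppose in addition that $G=Q\rtimes H$. Induce the $Q$-group $E(U)$ to $G$, obtaining $B=\prod_{h\in H}E(U)^h$. Thus $H$ permutes the factors regularly, and $Q$ normalises each factor, acting on the Frattini quotient of the $h$-th as on the conjugate module $U^h$. Write $G[U]=B\rtimes G$ for this twisted wreath product, and put $z_U=\dim(\Lambda^2U)_Q$.

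**Lemma 7.** *Let $M$ be a simple $G$-module of characteristic $p$.*

(a) $h^1(G[U],M)\le h^1(G,M)+\dim\operatorname{Hom}_Q(U,M)$.

(b) *If $Q$ acts trivially on $M$ and $(U\otimes U^h)^Q=0$ for all $1\neq h\in H$, then inflation $H^i(G,M)\to H^i(G[U],M)$ is bijective for $i\le2$.*

(c) *If $Q$ acts non-trivially on $M$, then $H^*(G,M)=0$ and*
$$h^2(G[U],M)\le(1+z_U)\dim\operatorname{Hom}_Q(U,M)+\sum_{h\in H}\dim\operatorname{Hom}_Q(U\otimes U^h,M).$$

*Proof.* Omitted coefficients are $\mathbb F_p$, and $E=E(U)$. The LHS terms are $H^i(G,H^j(B)\otimes M)$. The module $H^1(B)\otimes M$ is induced from the module $U^*\otimes M$ of the $p'$-group $Q$. So its invariants are $\operatorname{Hom}_Q(U,M)$ and its higher cohomology vanishes. This gives (a).

By Künneth,
$$H^2(B)=\bigoplus_hH^2(E^h)\ \oplus\bigoplus_{\{h,h'\},\ h\ne h'}(U^h\otimes U^{h'})^*.$$
In case (b), $Q$ has no non-zero fixed points on $H^j(B)\otimes M$ for $j=1,2$. These two rows of the spectral sequence therefore vanish.

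In case (c) we have $M^Q=0$, so $H^*(G,M)=0$ and $h^2(G[U],M)\le\dim(H^2(B)\otimes M)^G$. An invariant element is determined by its components indexed by $1$ and by the pairs $\{1,h\}$. So this dimension is at most
$$\dim(H^2(E)\otimes M)^Q+\sum_{h\ne1}\dim\operatorname{Hom}_Q(U\otimes U^h,M).$$

By LHS for $Z=Z(E)$, the semisimple $Q$-module $H^2(E)$ embeds in $H^2(U)\oplus(U\otimes Z)^*\oplus H^2(Z)$. Here $H^2(U)\cong U^*\oplus(\Lambda^2U)^*$ by universal coefficients, and $Q$ acts trivially on $Z$. The bound follows. ∎

### 4.2. The inductive step

A *stage* is a finite group $G=Q\rtimes H$ with the following data.

* A normal subgroup $R\ne1$ of $H$. Write $h\mapsto\bar h$ for the map $H\to\Gamma=H/R$.
* A direct decomposition $Q=\prod_{x\in\Gamma}E_x$ with $E_x^h=E_{x\bar h}$. Here $E=E_1$ is a special $q$-group, and $z$ denotes the rank of its centre.
* An integer $m$ such that every non-trivial element of $R$ acts as a non-scalar on $E_x/E_x'$ for at least $m$ values of $x$. In particular $m\le|\Gamma|$.

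**Proposition 8.** *Let $G$ be a stage, let $p\ne q$ be a prime, and let $f$ be the order of $p$ modulo $q^2$. Put $\ell=2f(z+1)$ and $s=\lambda(R)+2$, and assume that*
$$m\ge6\ell^3s^3.$$
*Then there is a stage $G^+=Q^+\rtimes G$, with $Q^+$ a $p$-group, $R^+=Q$, $\Gamma^+=H$ and*
$$m^+=|R|,\qquad z^+\le\ell^2,\qquad\lambda(E^+)\le\ell|E|+\ell^2,$$
*having the following properties.*

(i) *A subgroup of $G^+$ that is normalised by $Q^+Q$ and has non-trivial image in $H$ contains $Q^+$.*

(ii) *If $Q$ acts trivially on a simple $G$-module $M$, then inflation $H^i(G,M)\to H^i(G^+,M)$ is bijective for $i\le2$.*

(iii) *If $Q$ acts non-trivially on a simple $G$-module $M$, then $h^i(G^+,M)\le\dim M$ for $i=1,2$.*

(iv) *If $G$ is 2-generated, so is $G^+$.*

*Proof.* As $p\nmid|Q|$, we describe $Q$-modules of characteristic $p$ by ordinary characters. An irreducible character $\psi$ of $Q$ is a product of irreducible characters of the $E_x$. Its *support* is the set of $x$ whose factor is non-trivial. We have $\operatorname{supp}\psi^h=(\operatorname{supp}\psi)\bar h$.

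**Step 1: a rigid linear character with small support.** Put $R_0=R$. While $R_{i-1}\ne1$, choose $1\ne g\in R_{i-1}$ and $x_i\notin\{1,x_1,\dots,x_{i-1}\}$ such that $g$ is non-scalar on $E_{x_i}/E_{x_i}'$. Choose a linear character $\chi_{x_i}$ of $E_{x_i}$ with $\chi_{x_i}^g\notin\langle\chi_{x_i}\rangle$. Let $R_i<R_{i-1}$ be the stabiliser of $\langle\chi_{x_i}\rangle$. The choices are possible because $m>\lambda(R)$, and we reach $R_t=1$ with $1\le t\le\lambda(R)$.

Let $S_1=\{1,x_1,\dots,x_t\}$. Since $|\Gamma|>s^3$, there is $y\in\Gamma\setminus S_1S_1^{-1}S_1$. Put $S=S_1\cup\{y\}$, so that $|S|\le s$.

We claim that $Sg\ne S$ for $1\ne g\in\Gamma$. Otherwise $y=bg$ for some $b\in S_1$. Any $a\in S_1\setminus\{b\}$ then has $ag\in S_1$, so $y=ba^{-1}(ag)\in S_1S_1^{-1}S_1$, a contradiction.

Choose any non-trivial linear character $\chi_y$ of $E_y$, and put $\chi=\prod_{x\in S\setminus\{1\}}\chi_x$.

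**Step 2: the module.** Let $\theta_0$ be a non-trivial linear character of $E=E_1$. Let $\theta_1,\dots,\theta_z$ be irreducible characters of $E$ lying over a basis of the dual group of $Z(E)$. The intersection of their kernels meets $Z(E)$ trivially, and so is trivial.

The irreducible characters $\theta_j\chi$ of $Q$, for $0\le j\le z$, are realised over $\mathbb F_{p^f}$. Let $U_0$ be the direct sum of these modules, regarded over $\mathbb F_p$, and put $U=U_0\oplus U_0^*$. This module has a non-degenerate invariant alternating form.

The character of $U$ is a sum $\varphi_1+\dots+\varphi_\ell$ of irreducible characters, and this list is closed under complex conjugation. Each $\varphi_i$ has the form $\theta\chi^a$, where $\theta$ is a non-trivial irreducible character of $E$ and $q\nmid a$. So each has support exactly $S$. Moreover,
$$\varphi_i^h=\varphi_j\ \text{ with }h\in H\quad\Longrightarrow\quad h=1.\tag{$*$}$$
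Indeed, comparing supports gives $h\in R$. Then $h$ stabilises every $\langle\chi_x\rangle$, so $h\in R_t=1$.

Put $E^+=E(U)$ and $G^+=G[U]=Q^+\rtimes G$. We have $z^+\le\dim(U\otimes U)^Q\le\ell^2$ and $\dim U\le\ell|E|$. This gives the bound on $\lambda(E^+)$.

**Step 3: the value of $m^+$.** Suppose that $g\in Q$ acts as a scalar on $U$, and let $g_1$ be its component in $E_1$. Then $g_1$ acts by one and the same scalar in the representations affording $\theta_0,\dots,\theta_z$. These are jointly faithful, so $g_1\in Z(E)=E'$. The scalar is therefore $\theta_0(g_1)=1$, and $g_1=1$.

Now let $1\ne g\in Q$. There are at least $|R|$ elements $h\in H$ such that $g^{h^{-1}}$ has a non-trivial component in $E_1$. For each of them, $g$ is non-scalar on $U^h$. So $G^+$ is a stage with $m^+=|R|$.

**Step 4: proof of (i).** Let $K$ be such a subgroup. Its image $\bar K$ in $G$ contains $[Q,k]$ for some $k\in G\setminus Q$. The subgroup $[Q,k]$ is normal in $Q$. If it lay in the kernel of some $\varphi_i^h$, then $k$ would fix $\varphi_i^h$, contrary to $(*)$.

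So $[Q,k]$ has no non-zero fixed points on $V=Q^+/\Phi(Q^+)=\bigoplus_hU^h$. By coprime action, $[V,\bar K]=V$. Thus $[Q^+,K]\le K\cap Q^+$ maps onto $V$, and $K\ge Q^+$.

**Step 5: proof of (ii) and (iii).** If the characteristic of $M$ is not $p$, inflation is bijective in all degrees. In case (iii) the characteristic is not $q$ either, so $H^*(G,M)=0$. We may therefore assume that $M$ has characteristic $p$. Then (ii) follows from $(*)$ and Lemma 7(b).

For (iii), let $\mu$ be the character of $M|_Q$. It is a multiple of the sum of one $H$-orbit of non-trivial irreducible characters. Let $\mu_0$ be the sum, with multiplicities, of those constituents whose support has at most $2s$ elements and meets $S$. A set of size at most $2s$ meets $S$ after translation by at most $2s^2$ elements of $\Gamma$. Hence
$$\mu_0(1)\le\frac{2s^2}{|\Gamma|}\dim M.\tag{1}$$
Each $\varphi_i$ has support $S$, so
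$$\dim\operatorname{Hom}_Q(U,M)=\sum_i\langle\varphi_i,\mu_0\rangle\le\ell\,\mu_0(1).\tag{2}$$
We claim that, for all $i$ and $j$,
$$\sum_{h\in H}\langle\varphi_i\varphi_j^h,\mu\rangle\le\mu_0(1).\tag{3}$$

The left side is symmetric in $i$ and $j$, since $\mu$ is $H$-invariant. So assume that $\varphi_i(1)\le\varphi_j(1)$.

Let $\psi$ be a non-trivial irreducible constituent of $\varphi_i\varphi_j^h$. Its support lies in $S\cup S\bar h$. It also meets $S$. This is clear if $\bar h=1$, and otherwise the support contains the non-empty set $S\setminus S\bar h$. Thus we may replace $\mu$ by $\mu_0$ on the left side of (3).

By $(*)$, the characters $\varphi_j^h$ for $h\in H$ are pairwise distinct. Comparing degrees gives
$$\sum_h\langle\varphi_i\varphi_j^h,\mu_0\rangle=\sum_h\langle\varphi_j^h,\overline{\varphi_i}\,\mu_0\rangle\le\frac{\varphi_i(1)\,\mu_0(1)}{\varphi_j(1)}\le\mu_0(1).$$
This proves (3).

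By Lemma 7 and (1)–(3), both $h^1(G^+,M)$ and $h^2(G^+,M)$ are at most
$$\big((1+\ell^2)\ell+\ell^2\big)\mu_0(1)\le\frac{6\ell^3s^2}{|\Gamma|}\dim M\le\dim M.$$

Finally, (iv) follows from (ii), (iii) and Lemma 2. ∎

### 4.3. Iterating the step

Let $\kappa\ge16$. Call a stage *$\kappa$-large* if $z+1$ and all prime divisors of $|Q||R|$ are at most $\kappa$, and
$$m\ge\kappa^{12}\lambda(R)^3,\qquad|R|\ge\kappa^{84}\lambda(Q)^3.$$

**Lemma 9.** *If $G$ is $\kappa$-large and $p\le\kappa$ is a prime other than $q$, then Proposition 8 applies, and $G^+$ is $\kappa^7$-large.*

*Proof.* Put $b=\lambda(R)$ and $N=|\Gamma|\ge\kappa^{12}b^3$. We have $\ell\le2\kappa^3$ and $s\le3b$. So $6\ell^3s^3\le1296\kappa^9b^3\le m$, and the proposition applies.

We have $z^++1\le\kappa^7$, and the first inequality required of $G^+$ is the second inequality for $G$. It remains to prove that $|Q|\ge\kappa^{588}\lambda(Q^+)^3$. Now $|Q|=|E|^N$ and
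$$\lambda(Q^+)=N|R|\,\lambda(E^+)\le N\kappa^{b+7}|E|.$$
So it suffices to show that $2^{N-3}\ge\kappa^{609+3b}N^3$. This holds because $(609+3b)\log_2\kappa\le612b\kappa\le N/2$ and $3+3\log_2N\le N/2$. ∎

### 4.4. Proof of Theorem A(2): finite presentation

**The first stage.** Let $p,q$ be the two smallest primes in $\pi$, and let $d$ be a large power of $q$. Let $G_0=\Gamma=C_{d^5}$ act on $B_1=R=C_p^d$ by cyclically permuting the coordinates. The group $G_1=R\rtimes\Gamma$ is 2-generated.

Let $I$ be the augmentation ideal of $\mathbb F_q[C_p^2]$. Let $R$ act on $U=I\oplus I^*$ through its first two coordinates, and put $G_2=G_1[U]=B_2\rtimes G_1$.

Every non-trivial element of $C_p^2$ is non-scalar on $I$. So $G_2$ is a stage with $m=d^4$. The order of $E=E(U)$ does not depend on $d$, while $\lambda(R)=d$, $|R|=p^d$ and $\lambda(B_2)=d^5\lambda(E)$. Hence $G_2$ is $\kappa$-large for a fixed $\kappa$ and all large $d$.

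Let $M$ be a simple $G_1$-module of characteristic $q$. If $R$ acts trivially on $M$, then $\operatorname{Hom}_R(U,M)=0$. Otherwise $h^1(G_1,M)=0$. In that case $\dim\operatorname{Hom}_R(U,M)\le2p^2\dim M/d$, because each character occurring in $U$ has $d$ conjugates under $\Gamma$. By Lemmas 7(a) and 2, $G_2$ is 2-generated for large $d$. Fix such a $d$, depending only on $p$ and $q$.

**The tower.** By Lemma 9 we can define $G_{n+1}=G_n^+=B_{n+1}\rtimes G_n$ for all $n\ge2$, using primes from $\pi$. The bound on the permitted primes tends to infinity, so we can use each prime of $\pi$ infinitely often. Put $W=\varprojlim G_n$. It is 2-generated by (iv), and h.j.i. by (i) and Lemma 3(a).

**Universality.** Fix $j$, and suppose that $Y\le\ker(G_n\to G_j)$ centralises $G_j$. Given $t\in\pi$, choose $n'\ge n+2$ such that $B_{n'}$ is a $t$-group. The group $G_{n'-2}$ permutes the factors of $B_{n'}$ regularly.

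Take $c$ of order $t$ in the factor indexed by $1$, and put $c'=\prod_{g\in G_j}c^g$. Then $c'$ centralises $G_j$. Its conjugates by the elements $y\in Y$ have the pairwise disjoint supports $G_jy$. So $\langle c',Y\rangle\cong C_t\wr Y$ lies in $\ker(G_{n'}\to G_j)$ and centralises $G_j$.

Starting with $Y=1$, we obtain all iterated regular wreath products $C_{t_k}\wr(\cdots\wr(C_{t_2}\wr C_{t_1}))$ with $t_i\in\pi$. Every $\mathcal X$-group embeds in one of these. Indeed, by the Kaloujnine–Krasner theorem it embeds in an iterated permutational wreath product of its composition factors. Moreover, $C_t\wr_\Omega Y$ embeds in $C_t\wr Y_1$ whenever $Y$ is transitive on $\Omega$ and $Y\le Y_1$. So $W$ is universal by Lemma 3(b).

**Relations.** Let $M$ be a simple $W$-module, and let $n\ge1$ be minimal such that $M$ is a $G_n$-module. By (ii), $e(W,M)=e(G_{n+1},M)$. Using (iii), we obtain
$$e(W,M)\le\dim M\ \text{ if }n\ge2,\qquad e(W,M)=e(G_2,M)\ \text{ if }n=1.\tag{4}$$
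Counting cochains gives $e(G_2,M)\le(|G_2|^2+1)\dim M$. By Lemma 1, $W$ has a profinite presentation with two generators and $|G_2|^2+2$ relations. ∎

### 4.5. Proof of Theorem A(2): two relations for cofinite $\pi$

We change the beginning of the tower. Let $r$ be a sufficiently large prime; in particular, $\pi$ contains all primes $\ge r$. Choose primes $p>4^r$ and $q$ with $p\equiv1\pmod r$ and $q\equiv1\pmod p$.

Linnik's theorem [Li] states that the least prime congruent to $1$ modulo $n\ge2$ is at most $n^{c_0}$, for an absolute constant $c_0$. So there are primes $p_3\equiv1\pmod{q^2}$ and $p_4\equiv1\pmod{p_3^2}$ with $p_3,p_4\le q^c$, where $c$ is absolute.

Let $G_0=\Gamma\le\mathbb F_p^\times$ have order $r$. Put $B_1=R=C_p$ and $G_1=R\rtimes\Gamma$. Let $\omega:R\to\mathbb F_q^\times$ be faithful, and put $U=\omega\oplus\omega^{-1}$ and $G_2=G_1[U]$. This is a stage with $|E|=q^3$, $z=1$ and $m=r$.

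**Claim.** *$G_2$ is 2-generated, and $e(G_2,M)\le\dim M$ for every simple $G_1$-module $M$.*

If the characteristic of $M$ is not $q$, then $e(G_2,M)=e(G_1,M)$. The Sylow subgroups of $G_1$ are cyclic, so $h^2(G_1,M)\le\dim M$. This settles non-trivial $M$. For trivial $M$ we have $h^2=h^1$, because $G_1$ has trivial Schur multiplier.

Now let the characteristic be $q$. Identify the characters of $R$ with $\mathbb F_p$, so that $\omega$ corresponds to $1$. The modules $U\otimes U^h$ with $h\ne1$ have characters $\pm1\pm x$, with $x$ running through $\Gamma\setminus\{1\}$. These are non-zero, since $-1\notin\Gamma$. So if $R$ acts trivially on $M$, then $h^1(G_2,M)=h^2(G_2,M)=0$ by Lemma 7(b).

Otherwise $\dim M=r$, and the characters of $M|_R$ form a coset of $\Gamma$, each occurring once. Fix signs $\epsilon,\delta$, and suppose that $\epsilon+\delta x$ and $\epsilon+\delta x'$ both lie in this coset. Then
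$$\epsilon+\delta x-y(\epsilon+\delta x')=0\quad\text{for some }y\in\Gamma.$$

Lift $\Gamma$ to the complex $r$-th roots of unity, using a prime of $\mathbb Z[\zeta_r]$ above $p$. The lifted expression has norm divisible by $p$ and of absolute value at most $4^{r-1}<p$. So it is zero. Taking complex absolute values gives $x'=x^{\pm1}$.

The terms with $h\ne1$ in Lemma 7(c) therefore contribute at most $8$. Since $\dim\operatorname{Hom}_R(U,M)\le2$ and $\dim\operatorname{Hom}_R(U\otimes U,M)\le4$, we get $h^2(G_2,M)\le16\le r$ and $h^1(G_2,M)\le2$. Together with Lemma 2, this proves the claim.

**Reaching a large stage.** Apply Proposition 8 twice, with the primes $p_3$ and $p_4$, so that $f=1$ both times.

* The first time, $\ell=4$, $s=3$ and $m=r$.
* The second time, $\ell\le34$, $s=3r+2$ and $m=p>4^r$.

Its hypothesis holds both times when $r$ is large. We obtain a stage $G_4$ with $Q=B_4$, $R=B_3$, $m=q^{3r}$ and $z\le34^2$.

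Let $a>q$ be the order of one special factor of $B_3$. Then
$$|B_3|=a^{pr},\qquad\lambda(B_3)\le pr(4q^3+16)\le q^6,\qquad\lambda(B_4)\le prq^{3r}(34a+34^2)\le a^{3r+4}.$$
So $G_4$ is $q^c$-large as soon as $3r\ge12c+18$ and $pr\ge84c+9r+12$. Both hold for large $r$.

Continue the tower as in §4.4. The same arguments show that $W$ is 2-generated, h.j.i. and universal, and that (4) holds. By the claim, $e(W,M)\le\dim M$ for every simple $M$. Lemma 1 gives two relations. ∎

## 5. The remaining statements

**Proof of Corollary B.** The class $\mathcal C$ consists of the $\mathcal X$-groups, where $\mathcal X$ is its class of simple members. A prime dividing the order of the Schur multiplier of $S\in\mathcal X$ divides $|S|$, so it lies in $\pi$ by closure under subgroups. For the same reason $\pi\ne\emptyset$.

Theorem A therefore applies unless $\mathcal X=\{C_p\}$, with $p$ odd. In that case use the Nottingham group. It is finitely presented as a pro-$p$ group [E], and hence as a profinite group by Lemma 1. ∎

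**Proof of Proposition C.** We extend the obstruction of [V] to arbitrary extensions. Let $W$ be an infinite pro-$\{A_5\}$ group. Choose finite quotients $G_n$ such that each kernel $N=\ker(G_{n+1}\to G_n)$ is minimal normal, so that $N\cong A_5^k$ for some $k\geq1$. No open normal subgroup of $W$ maps onto $C_2$. Hence the groups $H^2(G_n,\mathbb F_2)$ form an ascending chain of subspaces of $H^2(W,\mathbb F_2)$.

Let $\widetilde S_5$ be a double cover of $S_5$ containing $\mathrm{SL}_2(5)$. In the permutational wreath product $\widetilde S_5\wr\operatorname{Sym}(k)$, factor out the even-weight subgroup of the centre $C_2^k$ of the base group. The result is a central extension of $\operatorname{Aut}(N)=S_5\wr\operatorname{Sym}(k)$ by $C_2$ that does not split over $N$.

Its pullback to $G_{n+1}$ is therefore not inflated from $G_n$. So the chain is strictly increasing and $H^2(W,\mathbb F_2)$ is infinite. This is impossible for a finitely presented profinite group. ∎
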